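\documentclass{ws-procs975x65}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{BROKEN SCALE INVARIANCE AND DUST
\\
({\it a perturbation of de Sitter space at any density})}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the scale invariant model of Cooper and Venturi, matter is treated to first order as a perturbation of de Sitter space. We settle the convergence of this expansion for dust in a flat universe. For every positive coupling and at every time, the series for Newton's constant, the Hubble rate and the logarithm of the scale factor are proved to be Stieltjes series. They converge if the initial dust density is below the vacuum energy density and diverge if it is above, as it is for the values previously used to describe the present epoch. Their Pad\'e approximants nevertheless converge at every density and enclose the exact solution, with an explicit relative error bound which depends neither on time nor on the coupling.
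\end{abstract}

\bodymatter
\vspace{0.8 cm}
In 1981 Cooper and Venturi\cite{CV} obtained both Newton's constant and a de Sitter vacuum from the spontaneous breaking of scale invariance. They included matter to first order in its density, and Venturi\cite{V} later argued that this remains consistent at the present epoch. The de Sitter state has since been identified as an attractor by numerical integration\cite{FTV} and phase space analysis\cite{HS}, and the model has been compared with microwave background data\cite{UBFP}. Without matter it has been integrated exactly\cite{KPTVV}, and global convergence to de Sitter space has recently been proved with error estimates\cite{GF}. With dust, we know of no result which says whether the expansion converges or bounds its error.

In this note we answer both questions to all orders, for all couplings, densities and times. We borrow the strategy used by Loeffel, Martin, Simon and Wightman\cite{LMSW} for the anharmonic oscillator, which is to control the sign of an imaginary part when the expansion parameter is complex. The new ingredient is a proof of this sign property for the nonlinear field equations. Pad\'e approximants have been applied to scalar field cosmologies before\cite{AU}, their accuracy being judged against numerical solutions.

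The Lagrangian density is
\begin{equation}
L=-\frac12(\partial\sigma)^2-\frac{\lambda}{4}\sigma^4+\frac{\gamma}{2}\sigma^2R+L_m ,\qquad \gamma,\lambda>0,
\end{equation}
with $L_m$ independent of $\sigma$. For a flat Robertson-Walker metric with scale factor $a(t)$ and $H=\dot a/a$, filled with dust of density $\rho\propto a^{-3}$, the field equations are\cite{CV,V}
\begin{equation}\label{field}
H^2=\frac{\rho}{3\gamma\sigma^2}+\frac{1}{6\gamma}\frac{\dot\sigma^2}{\sigma^2}-2H\frac{\dot\sigma}{\sigma}+\frac{\lambda\sigma^2}{12\gamma},
\qquad
\frac{d}{dt}(a^3\sigma\dot\sigma)=\frac{\rho a^3}{1+6\gamma}.
\end{equation}
For $\rho=0$ they have the de Sitter solution $\sigma=\sigma_0$, $H^2=H_0^2=\lambda\sigma_0^2/(12\gamma)$, with vacuum energy density $\rho_V=\lambda\sigma_0^4/4$. The measured gravitational coupling is\cite{TV}
\begin{equation}
G=G_0\frac{\sigma_0^2}{\sigma^2},\qquad 8\pi G_0=\frac{1+8\gamma}{(1+6\gamma)\gamma\sigma_0^2}.
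\end{equation}

We keep the initial conditions of Ref.~\citen{V}, namely $\sigma(0)=\sigma_0$, $\dot\sigma(0)=0$, $a(0)=1$ and $H(0)>0$, but do not assume $\rho(0)$ to be small. Let us measure $\sigma$ in units of $\sigma_0$ and define
\begin{equation}
\mu=\frac{\rho(0)}{\rho_V},\quad s=3H_0t,\quad h=\frac{H}{H_0},\quad v=\sigma^2a^3,\quad
\delta=\sqrt{\frac{2\gamma}{3(1+6\gamma)}} .
\end{equation}
The perturbation series is the Taylor series in $\mu$ at fixed $s$, and the whole range $\gamma>0$ corresponds to $0<\delta<1/3$. A prime will denote $d/ds$. The scalar equation can be integrated once, as in Brans-Dicke dust cosmology\cite{GFR}. In terms of $x_\pm=h+(3\pm\delta^{-1})\sigma'/\sigma$, Eqs.~(\ref{field}) then become
\begin{equation}\label{int}
M\equiv x_+x_--\sigma^2=\frac{\mu}{v},\qquad x_+-x_-=\delta sM .
\end{equation}

These equations are solved by a pair of Riccati equations. Put $k_\pm=(1\mp\delta)/2$ and $\eta=\sqrt{1+\mu}$, and consider
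\begin{equation}\label{ric}
x_\pm'=k_\pm(\sigma^2-x_\pm^2),\qquad \sigma'=\frac{\delta}{2}\sigma(x_+-x_-),\qquad x_\pm(0)=\eta,\quad\sigma(0)=1 .
\end{equation}
Define $\ln v$ and $\ln a$, both vanishing at $s=0$, by
\begin{equation}\label{vh}
\frac{v'}{v}=k_+x_++k_-x_-,\qquad 3\frac{a'}{a}=h=\frac{1-3\delta}{2}x_++\frac{1+3\delta}{2}x_- .
\end{equation}
Then $v=\sigma^2a^3$, and $x_\pm$ is related to $h$ and $\sigma$ as above. Differentiation gives $(vM)'=0$ and $[v(x_+-x_-)]'=\delta vM$, so Eqs.~(\ref{int}) hold. For $\mu\ge0$ this is therefore the unique expanding solution of Eqs.~(\ref{field}) with our initial conditions. Note that all the weights in Eq.~(\ref{vh}) are positive.

We now allow $\eta$ to be complex, keeping $s$ real. Let $Q$ be the open first quadrant and let $\phi=\im\ln\sigma$, with $\phi(0)=0$. We shall prove that {\it if $\re\eta\ge0$ and $\im\eta>0$, the solution of Eqs.~(\ref{ric}) exists for all $s\geq0$ and}
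\begin{equation}\label{key}
x_\pm\in Q,\qquad 0<\phi<1\qquad\mbox{\it for all } s>0 .
\end{equation}
For such $\eta$ one has $\mu\neq0$ and $0<\arg\mu\le\pi$. Write $M=|M|e^{-i\psi}$ with $\psi=\im\ln v-\arg\mu$. Then $-\pi\le\psi(0)<0$ and
\begin{equation}\label{phase}
\frac{\sigma'}{\sigma}=\frac{\delta^2s}{2}M,\qquad
\phi'=-\frac{\delta^2s}{2}|M|\sin\psi,\qquad \psi'=\im(k_+x_++k_-x_-).
\end{equation}
The proof has five steps. The first shows that only the growth of $\phi$ can cause trouble. The others show that $\phi$ cannot reach $\pi/4$ until the solution is so close to de Sitter space that $\phi$ can hardly change any more.

(i) For small $s>0$ one has $x_\pm\in Q$. If $\re\eta=0$, this is because $x_\pm'(0)=k_\pm(1+|\eta|^2)>0$. Hence $-\pi<\psi<0$ and $\phi>0$ for small $s>0$. Let $(0,S)$ be the largest interval on which the solution exists with $x_\pm\in Q$ and $0<\phi<\pi/4$. On it $\psi$ increases, $|M|$ decreases, and
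\begin{equation}\label{apriori}
\left|\frac{\sigma'}{\sigma}\right|\le\frac{\delta^2s}{2}|\mu|,\qquad |x_\pm|'\le k_\pm|\sigma|^2 .
\end{equation}
If $S=\infty$ we are done. If $S<\infty$, these bounds show that the solution extends beyond $S$. Since $\sigma^2\in Q$ on $(0,S)$,
\begin{equation}
(\re x_\pm)'\ge-k_\pm(\re x_\pm)^2,\qquad (\im x_\pm)'\ge-2k_\pm\re x_\pm\im x_\pm ,
\end{equation}
so that $x_\pm(S)\in Q$. If $\phi(S)$ vanished we would have $\im M=\im(x_+x_-)>0$ at $S$. This gives $\phi'(S)>0$, which is impossible for a function positive before $S$. It remains to treat the case $S<\infty$, $\phi(S)=\pi/4$.

(ii) Let $c=\delta/(1-\delta)<1/2$ and $\alpha=\arg x_+$. Since $ck_+=\delta/2$, on $(0,S]$ one finds
\begin{align}
(\phi-c\psi)'&=-\left(\frac{\delta}{2}+ck_-\right)\im x_-<0,\\
(\phi+c\alpha)'&=-\frac{\delta}{2}\im\frac{M}{x_+}=\frac{\delta|M|}{2|x_+|}\sin(\psi+\alpha).
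\end{align}
The last expression is nonpositive whenever $\alpha\le-\psi$, because $\psi+\alpha>-\pi$. Thus $\phi+c\min(\alpha,-\psi)$ is nonincreasing, and as long as $\psi\le0$,
\begin{equation}
\phi\le c\,\alpha(0)\le c\,\frac{\pi}{2}<\frac{\pi}{4}.
\end{equation}
By Eq.~(\ref{phase}), $\phi$ does not increase while $0\le\psi\le\pi$. Consequently there are times $0<s_1<s_2<S$ with $\psi(s_1)=0$ and $\psi(s_2)=\pi$.

(iii) We next show that
\begin{equation}\label{vbound}
|v|\ge k_+k_-|\mu|s^2\qquad\mbox{on }[0,S].
\end{equation}
The functions $y_\pm=\exp(k_\pm\int_0^sx_\pm)$ obey $y_+y_-=v$ and $y_\pm''=k_\pm^2\sigma^2y_\pm$, whence
\begin{equation}
\tfrac12(|y_\pm|^2)''=e_\pm\equiv k_\pm^2|y_\pm|^2\left(|x_\pm|^2+\re\sigma^2\right)\geq0 .
\end{equation}
On $[0,s_1]$ one has $0\le\im M\le\im(x_+x_-)$. Therefore $|M|\le|x_+x_--\re\sigma^2|\le|x_+x_-|+\re\sigma^2$, and the Cauchy-Schwarz inequality gives
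$\sqrt{e_+e_-}\ge k_+k_-|vM|=k_+k_-|\mu|$.
Since $(|y_\pm|^2)'(0)\ge0$, we also have $|y_\pm|^2\ge2\int_0^s(s-r)e_\pm(r)\,dr$. A second use of Cauchy-Schwarz proves Eq.~(\ref{vbound}) on $[0,s_1]$.

On $[s_1,S]$ the moduli $|y_\pm|$ are convex, because $|y_\pm|''=k_\pm^2[\re\sigma^2+(\im x_\pm)^2]|y_\pm|$. Hence
\begin{equation}
|y_\pm(s)|\ge|y_\pm(s_1)|\left[1+k_\pm(s-s_1)\re x_\pm(s_1)\right].
\end{equation}
At $s_1$ one has $M>0$ and $\re x_+\re x_-\ge\re(x_+x_-)\ge M$. Multiplying the two inequalities,
\begin{equation}
|v(s)|\ge\left[\sqrt{|v(s_1)|}+(s-s_1)\sqrt{k_+k_-|\mu|}\right]^2\ge k_+k_-|\mu|s^2 .
\end{equation}

(iv) Put $X=(x_++x_-)/2$ and $u=\delta^2s^2M/4$. Eqs.~(\ref{int}) and (\ref{vbound}) give
\begin{equation}
X^2-\sigma^2=M(1+u),\qquad |u|\le\frac{\delta^2}{1-\delta^2}<\frac18 .
\end{equation}
Thus $X\neq\pm\sigma$, and moreover $\re(X/\sigma)>0$. On $[s_1,S]$ we may therefore introduce continuous functions $\theta=\theta_R+i\theta_I$, with $\theta_R>0$, and $\nu$ through
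\begin{equation}\label{param}
x_\pm=\sigma\,\frac{\cosh\theta\pm\nu}{\sinh\theta}.
\end{equation}
They satisfy
\begin{equation}\label{sinh}
\sinh^2\theta=\frac{\sigma^2}{M(1+u)},\qquad \nu^2=\frac{u}{1+u},\qquad |\nu|<\frac{1}{\sqrt7}<\frac25 ,
\end{equation}
and Eqs.~(\ref{ric}) are equivalent to
\begin{equation}\label{tn}
\theta'=\frac{\sigma}{2}(1+\nu^2),\qquad
\nu'=\frac{\sigma}{2}(1-\nu^2)\frac{\delta-\nu\cosh\theta}{\sinh\theta},\qquad
\frac{\sigma'}{\sigma}=\frac{\delta\sigma\nu}{\sinh\theta}.
\end{equation}
The function $\omega=\theta_I+\arg(1-e^{-2\theta})$ is a continuous argument of $\sinh\theta$. It lies in the same quadrant as $\theta_I$, and $\tan\theta_I=\tanh\theta_R\tan\omega$. Since $\theta$ is defined modulo $i\pi$, Eq.~(\ref{sinh}) allows us to choose it so that $2\omega=2\phi+\psi-\arg(1+u)$. At $s_1$ and $s_2$ the quantity $u$ is real, so
\begin{equation}
\omega(s_1)=\phi(s_1),\qquad \omega(s_2)=\frac{\pi}{2}+\phi(s_2).
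\end{equation}
The first relation gives $0<\theta_I\le\tan\theta_I\le\tanh\theta_R\le\theta_R$ at $s_1$. The second gives $\theta_I\ge\omega$ at $s_2$, since both lie in $(\pi/2,\pi)$ and $|\tan\theta_I|\le|\tan\omega|$. Between $s_1$ and $s_2$ one has $\im u\le0$ and hence $\im\nu^2\le0$. So $-\pi/2<\arg\theta'<\pi/4$, and $\theta_R-\theta_I$ increases. We conclude that
\begin{equation}\label{far}
\theta_R(s_2)\ge\frac{\pi}{2}+\phi(s_2).
\end{equation}

(v) Consider any interval starting at a time $s_*$ on which $\theta_R>0$, $|\nu|\le2/5$ and $|\phi|\le\phi_*\le1$. By Eqs.~(\ref{tn}),
\begin{equation}
\theta_R'\ge\frac{|\sigma|}{2}(\cos\phi_*-0.16)>0,\qquad
\left|\frac{\sigma'}{\sigma}\right|\le\frac{2|\sigma|}{15\sinh\theta_R}.
\end{equation}
The total variation of $\ln\sigma$ on this interval is therefore at most
\begin{equation}\label{tv}
\frac{4}{15(\cos\phi_*-0.16)}\,\ln\coth\frac{\theta_R(s_*)}{2}.
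\end{equation}
On $[s_2,S]$ take $\phi_*=\pi/4$. Since $\theta_R(s_2)>\pi/2$ and $\ln\coth(\pi/4)<0.43$, the variation is less than $0.22$. Hence $\phi(s_2)>\pi/4-0.22$, and Eq.~(\ref{far}) yields $\theta_R(S)>2$.

We now continue the solution beyond $S$ for as long as
\begin{equation}\label{trap}
\theta_R>2,\qquad|\nu|<\frac25,\qquad 0<\phi<1 .
\end{equation}
None of these inequalities can fail. First, $\theta_R$ increases. Second, Eq.~(\ref{tv}) with $\cos1>0.54$ and $\ln\coth1<0.28$ keeps $\ln\sigma$ within $0.2$ of its value at $S$, so that $|\phi-\pi/4|<0.2$. Third, at $|\nu|=2/5$ the identity $\coth\theta=1+e^{-\theta}/\sinh\theta$, together with $e^{-2}<0.14$ and $\sinh2>3.6$, gives
\begin{equation}
\re\frac{\nu'}{\nu}\le\frac{|\sigma|}{2}\left[-0.54+0.16+1.16\,\frac{5/6+0.14}{3.6}\right]<0 .
\end{equation}
As $\sigma$, $\nu$ and $\theta'$ stay bounded, the solution exists for all $s$. Finally, Eq.~(\ref{param}) gives $|x_\pm/\sigma-1|=|e^{-\theta}\pm\nu|/|\sinh\theta|<0.15$. Hence $|\arg x_\pm-\pi/4|<0.36$ for $s\geq S$, and Eq.~(\ref{key}) is proved.

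For real $\eta\ge0$ the solution is real, and $x_\pm'>0$ whenever $x_\pm=0$. So $x_\pm>0$ for $s>0$, and Eq.~(\ref{apriori}) again gives existence for all $s$. The case $\im\eta<0$ follows by complex conjugation. Solutions of a polynomial system depend analytically on their initial data, so at fixed $s$ our solution is analytic in a neighbourhood of the half plane $\re\eta\ge0$. Now fix $s>0$ and let $F(\mu)$ be any one of
\begin{equation}\label{list}
-G/G_0,\qquad \sigma,\qquad\ln\sigma,\qquad x_\pm,\qquad h,\qquad\ln a,\qquad\ln v .
\end{equation}
Then $F$ is analytic in the $\mu$ plane cut along $(-\infty,-1]$, and real on $(-1,\infty)$. By Eqs.~(\ref{vh}) and (\ref{key}), $\im F>0$ both for $\im\mu>0$ and on the upper edge of the cut, $\mu<-1$.

We use the following form of Nevanlinna's representation (Theorem 1 of Ref.~\citen{LP}). If $f(\zeta)$ is analytic off $[1,\infty)$, real on $(-\infty,1)$, vanishes at $0$ and has $\im f\ge0$ for $\im\zeta>0$, then $f(\zeta)=\zeta\int_0^1(1-\zeta\xi)^{-1}d\varpi(\xi)$ for a finite positive measure $\varpi$. Taking $f(\zeta)=F(0)-F(-\zeta)$ we obtain our main result. {\it For every $\gamma>0$, every $t>0$ and every $F$ in the list (\ref{list}), there is a finite positive measure $\varpi$, independent of $\mu$, such that}
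\begin{equation}\label{main}
F(\mu)=F(0)+\mu\int_0^1\frac{d\varpi(\xi)}{1+\mu\xi}.
\end{equation}
The perturbation series is thus the Stieltjes series
\begin{equation}\label{series}
F(0)+c_1\mu-c_2\mu^2+c_3\mu^3-\cdots,\qquad c_n=\int_0^1\xi^{n-1}d\varpi(\xi).
\end{equation}
The support of $\varpi$ is all of $[0,1]$, since a gap would make $F$ real on part of the cut. Four consequences follow.

(a) {\it The series converges for $\rho(0)<\rho_V$ and diverges for $\rho(0)>\rho_V$, whatever the values of $\gamma>0$ and $t>0$.} Indeed $F$ is analytic for $|\mu|<1$, while a larger radius of convergence would make $F$ real just below $\mu=-1$. The same argument applies to $a$ itself, because $\im\ln a$ is positive on the upper edge of the cut and tends to zero as $\mu\to-1$.

(b) {\it At every positive density the partial sums of odd order are upper bounds on $F$, and those of even order are lower bounds.} This holds even when the series diverges, since the remainder after order $N$ is $(-1)^N\mu^{N+1}\int\xi^N(1+\mu\xi)^{-1}d\varpi$. Eq.~(\ref{main}) also gives
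\begin{equation}\label{first}
\frac{c_1\mu}{1+\mu}\le F(\mu)-F(0)\le c_1\mu .
\end{equation}

(c) {\it The series converges at every positive density once it is rearranged in powers of}
\begin{equation}
z=\frac{\sqrt{1+\mu}-1}{\sqrt{1+\mu}+1}=\frac{H(0)-H_0}{H(0)+H_0}<1 .
\end{equation}
To see this, note that $\mu/(1+\mu\xi)=4z/[1-2(1-2\xi)z+z^2]$ generates the Chebyshev polynomials of the second kind, which obey $|U_{n-1}|\le n$ on $[-1,1]$. Hence
\begin{equation}
F=F(0)+\sum_{n\ge1}b_nz^n,\qquad b_n=4\int_0^1U_{n-1}(1-2\xi)\,d\varpi,\qquad|b_n|\le4nc_1 ,
\end{equation}
and $b_n$ is a linear combination of $c_1,\dots,c_n$.

(d) {\it The diagonal Pad\'e approximant $F_N$, built from $c_1,\dots,c_{2N}$, satisfies}
\begin{equation}\label{pade}
F_N\le F\le F_N+\frac{4z^{2N}}{(1-z^{2N})^2}\,\left[F_N-F(0)\right]
\end{equation}
{\it for all $N\ge1$, $\mu>0$, $t>0$ and $\gamma>0$.} Given Eq.~(\ref{main}) the argument is classical\cite{BG}, and we include it for completeness. Let $\xi_j\in(0,1)$ and $w_j>0$ be the nodes and weights of the $N$-point Gauss quadrature for $\varpi$, which is exact up to degree $2N-1$. The rational function $F(0)+\mu\sum_jw_j/(1+\mu\xi_j)$ reproduces the series (\ref{series}) through order $2N$, so it is $F_N$. If $P$ is a real polynomial of degree $N$ with $P(-1/\mu)=1$, then $(1-P^2)/(1+\mu\xi)$ is a polynomial of degree $2N-1$. Therefore
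\begin{equation}
F-F_N=\mu\int_0^1\frac{P(\xi)^2\,d\varpi}{1+\mu\xi}-\mu\sum_j\frac{w_jP(\xi_j)^2}{1+\mu\xi_j}.
\end{equation}
Choosing $P$ to vanish at the nodes gives $F\ge F_N$. Next choose $P=T_N(1-2\xi)/T$, where $T_N$ is the Chebyshev polynomial of the first kind and $T=T_N(1+2/\mu)=(z^N+z^{-N})/2$. This gives $F-F_N\le[F-F(0)]/T^2$, which rearranges to Eq.~(\ref{pade}).

The coefficients can be found in closed form. Eqs.~(\ref{int})--(\ref{vh}) imply
\begin{equation}\label{rec}
v''=\sigma^2v+\frac{1-\delta^2}{2}\mu,\qquad \ln\sigma=\frac{\delta^2\mu}{2}\int_0^s\frac{r\,dr}{v(r)},\qquad v(0)=1,\quad v'(0)=\sqrt{1+\mu}.
\end{equation}
Starting from $v=e^s$, each order requires one quadrature and the solution of one equation $v_n''-v_n=$ (known terms). By induction every coefficient is a polynomial in $s$ and $e^{\pm s}$. The first ones are
\begin{align}
c_1[\ln\sigma]&=\frac{\delta^2}{2}\left[1-(1+s)e^{-s}\right],\qquad
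c_2[\ln\sigma]=\frac{\delta^2}{2}\int_0^sre^{-r}\ell(r)\,dr,\\
c_1[\ln v]&=\ell(s)\equiv\frac{1-3\delta^2}{2}(1-e^{-s})+\delta^2se^{-s}+\frac{\delta^2}{2}s,\\
c_1[h]&=\frac12\left[\delta^2+(1-\delta^2-4\delta^2s)e^{-s}\right].
\end{align}
For $G$, $\sigma$ and $H$ the coefficient $c_1$ is bounded in time, so the convergence in (a), (c) and (d) is uniform on $0\le t<\infty$.

The function $\chi=\mu\,c_1[\ln\sigma]$ is the first order solution of Ref.~\citen{V} for dust, and the estimate given there for the gravitational coupling is $G\approx G_0e^{-2\chi}$. Eq.~(\ref{first}) turns this into inequalities valid at any density,
\begin{equation}
G_0e^{-2\chi}\le G(t)\le G_0e^{-2\chi/(1+\mu)} .
\end{equation}
Likewise the exact rate $\dot G/G=-3H_0\delta^2\mu s/v$ obeys
\begin{equation}\label{gdot}
e^{-\mu\ell}\le\frac{\dot G/G}{-2\dot\chi}\le e^{-\mu\ell/(1+\mu)} .
\end{equation}
Eq.~(\ref{pade}) narrows these intervals as much as one wishes. It does the same for the deceleration parameter $q=-1-3h'/h^2$, which by Eqs.~(\ref{ric}) and (\ref{vh}) is a rational function of $\sigma$ and $x_\pm$.

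Let us finally take the values of Ref.~\citen{V}: $\gamma\ll1$, $t_0=2.7\times10^{17}$ s, $H_0t_0=2/3$ and $\rho(t_0)=2\times10^{-30}$ g/cm$^3$. They give $s=2$ and $\rho_V\approx1.09\times10^{-29}$ g/cm$^3$. With the relation $\rho(0)=e^{2}\rho(t_0)$ used there, one finds
\begin{equation}
\mu\approx1.36,\qquad z\approx0.21 .
\end{equation}
The exact relation between the two densities only increases $\mu$, since $a^3\geq e^s$ by Eq.~(\ref{first}). By (a), the series whose first term was used to describe the present epoch therefore diverges there. For $\mu=1.36$ and small $\gamma$, Eq.~(\ref{gdot}) places the true $\dot G/G$ between $0.55$ and $0.78$ of its first order value. On the other hand, Eq.~(\ref{pade}) determines the effect of the dust on $G$, $H$ and $\ln a$ to within $20\%$, $0.81\%$ and $0.036\%$ from two, four and six orders respectively, at all times and for any $\gamma$.

Our proof covers dust in a flat universe with the scalar field initially at rest. For a fluid with $p=w\rho$ and $w>1/3$, the first order shift of $H$ found in Ref.~\citen{V} is negative at late times, so Eq.~(\ref{main}) cannot hold as it stands. We have not settled the range $0<w<1/3$. For dust, the plain expansion about de Sitter space converges up to the density of the vacuum and no further, yet its coefficients determine the exact cosmology, with controlled error, at every density and for all future time.

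\end{document}
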